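\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bj}{\mathbf{j}}

\title{Hopf cocycle deformations and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meir proved that the equivalence classes of cocycle deformations of a finite dimensional Hopf algebra form an affine variety, and he found generators and relations for its coordinate ring.
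We give a short, self-contained proof of the whole theorem, relations included.
It uses neither Schur--Weyl duality, nor reductivity, nor geometric invariant theory.
One argument replaces all three: we adjoin a generic basis by Cramer's rule and remove it again by summing over matchings.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, and let $H$ be a Hopf algebra of finite dimension $n$ over $K$.
A \emph{2-cocycle} on $H$ is a convolution invertible form $\alpha\in(H\ot H)^*$ with $\alpha(1,-)=\alpha(-,1)=\ep$ and
\begin{equation}\label{eq:cocycle}
\alpha(x_1,y_1)\alpha(x_2y_2,z)=\alpha(y_1,z_1)\alpha(x,y_2z_2).
\end{equation}
The product $x\cdot_\alpha y=\alpha(x_1,y_1)x_2y_2$ turns the right comodule $H$ into a comodule algebra $W$, called a \emph{cocycle deformation} of $H$.
Two cocycle deformations are equivalent when they are isomorphic as comodule algebras, and $X_H$ denotes the set of equivalence classes.
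For a group algebra this set is $H^2(G,K^\times)$, and its elements are told apart by their values on $H_2(G,\mathbb Z)$.
Meir \cite{Meir1} found scalar invariants which do the same for every $H$.

These invariants are built from the multiplication $m$ of $W$, from the operators $A_f(w)=w_0f(w_1)$ for $f\in H^*$, and from the inverse $T$ of the Galois map
\[
M:W\ot W\to W\ot H,\qquad x\ot y\mapsto xy_0\ot y_1 .
\]
Put $T_h(w)=T(w\ot h)$. For $\bh=(h(1),\dots,h(l))\in H^l$ put
\[
T(\bh)=(\Id^{\ot l-1}\ot T_{h(l)})\cdots(\Id\ot T_{h(2)})T_{h(1)}:W\to W^{\ot l+1}.
\]
Let $m^l:W^{\ot l+1}\to W$ be the iterated product. For $l=0$ both maps are the identity.
A permutation $\sigma\in S_{l+1}$ acts on $W^{\ot l+1}$ by an operator $L_\sigma$ which permutes the factors.
The \emph{basic invariants} are the traces
\[
c(l,\sigma,f,\bh)=\Tr_W\big(A_f\,m^lL_\sigma T(\bh)\big).
\]
They are polynomial functions on the affine variety $Y_H$ of all cocycle deformation structures $(m,T,A)$ on $W=K^n$, on which $\Ga=GL(W)$ acts by change of basis. (Varieties need not be irreducible.)
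The purpose of this paper is to give an elementary proof of the following result, which is \cite[Theorem 1.1]{Meir1} together with the relations of \cite[Section 4]{Meir1}.

\begin{theorem}[Meir]\label{thm:main}
For every finite dimensional Hopf algebra $H$ over $K$ the following hold.
\begin{enumerate}
\item The algebra $K[Y_H]^\Ga$ is finitely generated, and evaluation identifies $X_H=Y_H/\Ga$ with its maximal spectrum.
Thus $X_H$ is an affine variety, and $K[X_H]=K[Y_H]^\Ga$ is a complete set of invariants.
\item The basic invariants span $K[X_H]$.
\item $K[X_H]$ is the quotient by its nilradical of the algebra $\D$ of closed string diagrams in $m,T_h,A_f$, taken modulo the axioms \eqref{R1}--\eqref{R4} and the antisymmetrizer relation \eqref{R5}.
\end{enumerate}
\end{theorem}

Each basic invariant is given by a closed diagram. Part (3) therefore says that a polynomial in the basic invariants vanishes on $X_H$ exactly when some power of it is zero by \eqref{R1}--\eqref{R5}.
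The passage to the radical is also present in \cite{Meir1}, because the axioms are not known to generate a radical ideal.
We also prove the version in which nilpotents are kept (Proposition \ref{prop:key}).

The proof in \cite{Meir1} continues the invariant theoretic approach to Hopf algebras of \cite{DKS}.
It uses the linear reductivity of $GL_n$, the quotient theorem of geometric invariant theory, Schur--Weyl duality, and the description of the kernel of $KS_p\to\operatorname{End}(W^{\ot p})$ by Young symmetrizers.
The later treatments of arbitrary tensor structures in \cite{DM} and \cite{Meir2} also rest on the fundamental theorems of invariant theory.
On the Hopf algebra side, \cite{Meir1} computes the automorphisms of $W$ through the doubly twisted Hopf algebra, and derives rewriting rules for $T$ from a twisted antipode.

None of these ingredients is used here. The proof has three steps.
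\begin{itemize}
\item The Galois map expresses $\ga\ot\ga$ linearly in terms of $\ga\in\Ga$. Hence orbit maps are finite and orbits are closed (Lemma \ref{lem:closed}).
\item The axioms alone give a normal form for diagrams without crossings. It reduces every closed diagram to basic invariants (Lemma \ref{lem:normal}).
\item The antisymmetrizer relation is Cramer's rule. After a generic basis is adjoined, it lets us cut every wire of a diagram, and a sum over matchings then removes the basis. This one construction gives the generators, the relations and the quotient variety (Section \ref{sec:invariants}).
\end{itemize}
The only theorems we quote are the Krull--Schmidt theorem, Hilbert's basis theorem, the Nullstellensatz, and the fact that a finite morphism has closed image.

Several of the ideas have earlier sources.
The variety $Y_H$, the list of relations, and the use of $M$ to move a trace from $W^{\ot l+1}$ to $W$ are Meir's.
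Introducing a generic basis and then eliminating it is the method of Cayley's $\Omega$-process and of Clebsch's proof of the first fundamental theorem; see \cite{Abd} for a diagrammatic account.
Our sum over matchings is the Isserlis--Wick formula.
Making an object free over an extension of scalars which splits is the strategy of Deligne \cite[\S7]{Del}; see also \cite{Bra}.
The injectivity in Proposition \ref{prop:key} is an embedding theorem of the kind proved in \cite{Pro} and \cite{DM}, and the finite generation argument is Hilbert's \cite{Hil}.
What we contribute is the proof, not a new statement.

\section{Preliminaries}

\subsection{Cocycles and the Galois map}
We use Sweedler notation in $H$, in $H^*$ and in right $H$-comodules, which we identify with left $H^*$-modules. The antipode is $S$.
We fix a basis $\{e_i\}$ of $H$ with dual basis $\{e^i\}$.
The following lemma is classical \cite{KC,DT}. We include the proof because the axioms in Section \ref{sec:variety} do not mention a unit.

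\begin{lemma}\label{lem:galois}
Let $W$ be an $n$-dimensional $H$-comodule with an associative colinear multiplication.
Then $W$ is isomorphic to a cocycle deformation if and only if $M$ is invertible.
\end{lemma}

\begin{proof}
The map $M$ commutes with the action of $H^*$ on the second tensor factors.
If it is invertible then $W^{\oplus n}\cong H^{\oplus n}$, so $W\cong H$ by Krull--Schmidt.
In both directions we may therefore assume that $W=H$ as a comodule.

Colinearity forces the product to be $\cdot_\alpha$ with $\alpha=\ep m$, and associativity gives \eqref{eq:cocycle}.
Now $M$ is the map $x\ot y\mapsto\alpha(x_1,y_1)x_2\ot y_2$ followed by the bijection $x\ot y\mapsto xy_1\ot y_2$.
So $M$ is invertible exactly when $\alpha$ is.
In that case, putting $y=1$ in \eqref{eq:cocycle} and cancelling $\alpha$ gives $\alpha(x,1)\ep(z)=\ep(x)\alpha(1,z)$.
Hence $\alpha(1,-)=\alpha(-,1)=\lambda\ep$ with $\lambda=\alpha(1,1)\ne0$, and $x\mapsto\lambda x$ identifies $W$ with the deformation by the 2-cocycle $\lambda^{-1}\alpha$.
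\end{proof}

\subsection{String diagrams}
A \emph{box} has a label, ordered inputs and ordered outputs. We use boxes $m$ (two inputs, one output), $T_{e_i}$ (one input, two outputs) and $A_{e^i}$ (one of each). General labels $T_h$ and $A_f$ are expanded linearly.
A \emph{closed diagram} is a finite set of boxes together with a bijection from their outputs to their inputs, pictured as wires. It is considered up to isomorphism.
In an \emph{open diagram} the wires may also have labelled loose ends.
Diagrams can be glued along loose ends, and a circle without boxes which arises in this way is replaced by the factor $n$.

Given tensors on $W=K^n$ for the labels, the \emph{value} $|D|$ of a diagram is their contraction.
That is, we put an index from $\{1,\dots,n\}$ on each wire, multiply the resulting matrix entries of the boxes, and sum over all indexings.
For an open diagram we prescribe the indices $\bj$ at the loose ends, and obtain the matrix entries $|D|_\bj$ of a tensor.
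The value of a nonempty closed diagram with boxes $x_1,\dots,x_k$ is
\begin{equation}\label{eq:trace}
\Tr\big(L_\sigma(x_1\ot\cdots\ot x_k)\big),
\end{equation}
where $\sigma$ records the wires. It is invariant under change of basis.

\section{The variety of cocycle deformations}\label{sec:variety}

Let $\A_H$ be the affine space of all families of tensors $(m,T_h,A_f)$ on $W$, linear in $h$ and in $f$.
As in \cite{Meir1}, we impose the following axioms for all $f,f'\in H^*$ and $h\in H$:
\begin{align}
A_fA_{f'}&=A_{ff'},\tag{R1}\label{R1}\\
m(m\ot\Id)&=m(\Id\ot m),\tag{R2}\label{R2}\\
A_fm&=m(A_{f_1}\ot A_{f_2}),\tag{R3}\label{R3}\\
m(\Id\ot A_f)T_h&=f(h)\Id.\tag{R4}\label{R4}
\end{align}
Let $\Ow$ be the quotient of $K[\A_H]$ by the matrix entries of these equations, and let $Y_H\subseteq\A_H$ be their zero set.
By the Nullstellensatz, $K[Y_H]$ is $\Ow$ modulo its nilradical.

Regard $m,T_h,A_f$ as matrices over $\Ow$.
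The components of $M$ are the maps $m(\Id\ot A_{e^i})$, so \eqref{R4} says that $MT=\Id$.
These are square matrices, so $TM=\Id$ as well:
\begin{equation}\label{eq:TM}
\Id_{W\ot W}=\sum_iT_{e_i}\,m(\Id\ot A_{e^i}).
\end{equation}
Moreover $M(\Id\ot A_\ep)=M$ by \eqref{R1}, so $A_\ep=\Id$.
By Lemma \ref{lem:galois} the points of $Y_H$ are exactly the cocycle deformation structures on $W$. In particular $\Ow\neq0$.
As $m$ and $A$ determine $T$, the $\Ga$-orbits are the isomorphism classes. Thus $X_H=Y_H/\Ga$ as sets.

\begin{lemma}\label{lem:closed}
Every $\Ga$-orbit in $Y_H$ is closed.
\end{lemma}

\begin{proof}
Fix $y\in Y_H$, and let $B\subseteq K[\Ga]$ be the pullback of $K[Y_H]$ along $\ga\mapsto\ga y$.
Writing the point as a superscript, we have
\[
\ga\ot\ga=T^{\ga y}(\ga\ot\Id_H)M^y,\qquad
\ga^{-1}\ot\ga^{-1}=T^y(\ga^{-1}\ot\Id_H)M^{\ga y}.
\]
So a product of two entries of $\ga$ is a $B$-linear combination of entries of $\ga$, and likewise for $\ga^{-1}$.
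Hence $K[\Ga]$ is spanned over $B$ by the finitely many monomials of degree at most one in $\ga$ and at most one in $\ga^{-1}$.
The orbit map is therefore finite, and its image is closed.
\end{proof}

Call a map \emph{planar} if it is a composition of maps $\Id^{\ot a}\ot x\ot\Id^{\ot b}$, where $x$ is one of $m,T_h,A_f$.
For $\bff=(f(0),\dots,f(k))$ write $A(\bff)=A_{f(0)}\ot\cdots\ot A_{f(k)}$.
The identities in the next lemma hold over $\Ow$, with coefficients in $K$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item Every planar map $\Phi:W^{\ot k+1}\to W^{\ot l+1}$ is a linear combination of maps $T(\bh)m^kA(\bff)$.
\item The value of every closed diagram is a linear combination of basic invariants.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $l=0$. Since $\Id=m^0A_\ep$, it suffices to check that composing a map $m^kA(\bff)$ on the right with $\Id^{\ot a}\ot x\ot\Id^{\ot b}$ gives a combination of maps of the same form.
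For $x=A_f$ this is \eqref{R1}. For $x=m$ it follows from \eqref{R3} and \eqref{R2}.
For $x=T_h$, use \eqref{R2} to multiply the two outputs of $T_h$ first, and note that by \eqref{R1}, \eqref{R3} and \eqref{R4}
\[
m(A_f\ot A_{f'})T_h=A_{f_1}m(\Id\ot A_{S(f_2)f'})T_h=(S(f_2)f')(h)\,A_{f_1}.
\]
If $l>0$, apply \eqref{eq:TM} to the last two outputs.
This gives $\Phi=\sum_i(\Id^{\ot l-1}\ot T_{e_i})\Phi_i$, where each $\Phi_i$ is planar with one output fewer, and we conclude by induction.

(2) The empty diagram has value $1=\frac1n\Tr(A_\ep)$.
In \eqref{eq:trace} the map $x_1\ot\cdots\ot x_k$ is planar. By (1), any other value is therefore a combination of traces
\[
\Tr\big(L_\sigma T(\bh)m^lA(\bff)\big)=\Tr_W\big(m^lL_\sigma\,A(\bff')T(\bh)\big),
\]
where $\bff'$ is a rearrangement of $\bff$.
The map $A(\bff')T(\bh)$ is planar with one input, so by (1) again it is a combination of maps $T(\bh')A_f$.
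\end{proof}

\section{The algebra of invariants $K[X_H]$}\label{sec:invariants}

\subsection{The algebras $\D$ and $\D'$}
Since $\dim W=n$, we have one more identity:
\begin{equation}\tag{R5}\label{R5}
\Alt_{n+1}:=\sum_{\nu\in S_{n+1}}\operatorname{sgn}(\nu)L_\nu=0.
\end{equation}
Each of \eqref{R1}--\eqref{R5} has the form $Q=0$, where $Q$ is a combination of open diagrams with the same loose ends.
A \emph{closure} of $Q$ is obtained by gluing one fixed diagram to every term of $Q$, so that no loose ends remain.

\begin{definition}
The algebra $\D$ is the vector space with basis the closed diagrams, modulo all closures of \eqref{R1}--\eqref{R5}. Its product is disjoint union.
\end{definition}

The algebra $\D$ is commutative, and $D\mapsto|D|$ is a homomorphism $\D\to\Ow^\Ga$.

\begin{remark}
This is the presentation of \cite[Section 4]{Meir1}.
The generators $p(\sigma,\mathbf i)$ there are the traces \eqref{eq:trace}.
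The four families of relations there say that the product is disjoint union, that the order of the boxes is immaterial, that the closures of \eqref{R5} vanish, and that those of \eqref{R1}--\eqref{R4} vanish.
We also allow closures which join an output of $\Alt_{n+1}$ directly to one of its inputs. They add nothing, because such a join turns $\Alt_{n+1}$ into $\pm(n-n)\Alt_n$.
\end{remark}

Define $\D'$ in the same way as $\D$, but with additional boxes $u_1,\dots,u_n$ (one output, no input) and $v_1,\dots,v_n$ (one input, no output).
It is a $\D$-algebra.
We evaluate $u_i$ as the $i$-th column of a generic matrix $u$, and $v_i$ as the $i$-th row of a generic matrix $v$. Elements of $\D'$ then have values in the polynomial ring $\Ow[u,v]$.
Let $g_{ij}=v_iu_j\in\D'$ be the diagram with a single wire from $u_j$ to $v_i$, and put
\[
d=\det(g_{ij})\in\D',\qquad\text{so that}\quad|d|=\det(v)\det(u).
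\]
The first of the next two lemmas turns arbitrary polynomials into diagrams, at the price of the new boxes. The second removes the new boxes.

\begin{lemma}[Cutting]\label{lem:cut}
There is an algebra homomorphism $\psi:\Ow\to\D'[d^{-1}]$ such that $\psi(|D|)=D$ for all $D\in\D$.
For $F\in\Ow$, the value of $\psi(F)$ at a pair of matrices $u,v\in\Ga$ is the translate $u\cdot F$, where $(u\cdot F)(y)=F(u^{-1}y)$.
\end{lemma}

\begin{proof}
Attach $u_1,\dots,u_n$ to the first $n$ inputs of \eqref{R5}, and $v_1,\dots,v_n$ to its first $n$ outputs.
The result is the determinant of $g$ bordered by one row and one column. Expanding it along that row and column gives Cramer's rule
\[
d\cdot\Id=\sum_{i,j}\operatorname{adj}(g)_{ij}\,u_iv_j .
\]
Here $u_iv_j$ is a severed wire, which ends in $v_j$ and starts again from $u_i$.
By the definition of $\D'$, this identity may be applied to any wire of any closed diagram.
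Invert $d$ and put $\bar v_i=\sum_j(g^{-1})_{ij}v_j$. Then
\begin{equation}\label{eq:basis}
\Id=\sum_iu_i\bar v_i,\qquad\bar v_iu_j=\delta_{ij}.
\end{equation}

Let $D$ be a diagram without the new boxes, with indices $\bj$ at its loose ends.
Define $\langle D\rangle_\bj\in\D'[d^{-1}]$ by attaching $u_j$ to each loose input of index $j$, and $\bar v_j$ to each loose output of index $j$.
The entries $|x|_\bj$ of the single boxes $x$ are the coordinates of $\A_H$, so there is a homomorphism
\[
\psi:K[\A_H]\to\D'[d^{-1}],\qquad|x|_\bj\mapsto\langle x\rangle_\bj .
\]
Use \eqref{eq:basis} to cut all the inner wires of $D$.
Then $\langle D\rangle_\bj$ becomes a sum, over the indexings of the wires, of products of elements $\langle x\rangle_{\bj'}$. This is the very sum which defines $|D|_\bj$, so
\[
\psi(|D|_\bj)=\langle D\rangle_\bj .
\]
In particular $\psi$ sends the entries of \eqref{R1}--\eqref{R4} to combinations of their closures, which are zero. Hence $\psi$ factors through $\Ow$. For closed $D$ we get $\psi(|D|)=D$.

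Finally, evaluation at $u,v\in\Ga$ sends $d$ to a nonzero scalar, so it extends to $\D'[d^{-1}]$.
It turns the $\bar v_i$ into the rows of $(vu)^{-1}v=u^{-1}$.
So it sends $\psi(F)$ to $u\cdot F$ when $F$ is a coordinate, and therefore for all $F$.
\end{proof}

For $n\times n$ matrices $a,b$ of nonnegative integers write $u^a=\prod u_{ki}^{a_{ki}}$, $v^b=\prod v_{ik}^{b_{ki}}$ and $a!=\prod a_{ki}!$.
Let $\mathbb E:\Ow[u,v]\to\Ow$ be the $\Ow$-linear map with $\mathbb E(u^av^b)=\delta_{a,b}\,a!$.

\begin{lemma}[Matching]\label{lem:match}
There is a $\D$-linear map $E:\D'\to\D$ with $|E(P)|=\mathbb E|P|$ for all $P\in\D'$.
For every $N\ge0$ the element $E(d^N)$ is a nonzero scalar.
\end{lemma}

\begin{proof}
A \emph{matching} of a closed diagram $P$ is a bijection from its $u$-boxes to its $v$-boxes which preserves subscripts.
Given a matching, erase each matched pair and join the two wire ends which are set free.
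Let $E(P)$ be the sum of the results over all matchings.
In a closure of a relation $Q$, all the new boxes lie in the fixed diagram glued to $Q$. So $E$ sends it to a combination of closures of $Q$, and $E$ is well defined.
It is $\D$-linear because it does not touch components without new boxes.

An indexing of the wires of $P$ contributes to $|P|$ an $\Ow$-multiple of $u^av^b$. Here $a_{ki}$ counts the boxes $u_i$ whose wire has index $k$, and $b_{ki}$ does the same for $v_i$.
The same element of $\Ow$ occurs in $|E(P)|$ once for each matching in which matched boxes carry equal indices. (The factor $n$ of a circle counts its possible indices.)
There are $\delta_{a,b}\,a!$ such matchings, so $|E(P)|=\mathbb E|P|$.

Since $d^N$ contains only new boxes, $E(d^N)$ is a scalar.
Write $\det(u)^N=\sum_ac_au^a$ with $c_a\in\mathbb Z$. Then $\det(v)^N=\sum_ac_av^a$, so this scalar is the positive integer $\sum_ac_a^2\,a!$.
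\end{proof}

The last sentence is the only place where we need $K$ to have characteristic zero.

\subsection{The algebras $\Ow^\Ga$ and $K[X_H]$}
We now combine the two lemmas.

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item Let $D,D_1,\dots,D_r\in\D$, where $r\ge0$. If $|D|\in\sum_i\Ow\,|D_i|$, then $D\in\sum_i\D D_i$.
\item For every $F\in\Ow$ there is $F^\natural\in\D$ such that $|F^\natural|$ agrees with $F$ on every orbit on which $F$ is constant. If $F\in\Ow^\Ga$ then $|F^\natural|=F$.
\end{enumerate}
In particular, $D\mapsto|D|$ is an isomorphism $\D\cong\Ow^\Ga$.
\end{proposition}

\begin{proof}
(1) Applying $\psi$ and clearing denominators gives $d^ND=\sum_iP_iD_i$ in $\D'$, for some $N$ and some $P_i\in\D'$.
Applying $E$ gives $E(d^N)D=\sum_iE(P_i)D_i$, and $E(d^N)\in K^\times$.

(2) Write $\psi(F)=P/d^N$, and put $F^\natural=E(P)/E(d^N)$.
By Lemma \ref{lem:cut},
\[
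|P|(u,v)=\det(vu)^N\,(u\cdot F)\qquad\text{for all }u,v\in\Ga.
\]
If $F$ is invariant, then $|P|=|d^N|F$ in $\Ow[u,v]$, since invertible matrices are Zariski dense. Applying $\mathbb E$ gives $|F^\natural|=F$.
If $F$ is only constant on $\Ga y$, the same argument applies after evaluation at $y$, and gives $|F^\natural|(y)=F(y)$.

The last assertion follows from (2) and the case $r=0$ of (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R=K[Y_H]^\Ga$.
The map $\D\to R$ is onto by Proposition \ref{prop:key}(2).
Its kernel is the nilradical, because $\D$ embeds in $\Ow$ and $K[Y_H]$ is $\Ow$ modulo nilpotents.
By Lemma \ref{lem:normal}(2) the basic invariants span $R$.
So parts (2) and (3) of the theorem follow once we have proved part (1).

\emph{$R$ is finitely generated.}
Let $\D_0$ be defined like $\D$, using only \eqref{R5}. It is graded by the number of boxes.
The proof of Proposition \ref{prop:key} did not depend on which axioms were imposed, so it applies with $\D_0$ and $K[\A_H]$ in place of $\D$ and $\Ow$.
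By the basis theorem there are nonempty closed diagrams $D_1,\dots,D_r$ whose values generate the same ideal of $K[\A_H]$ as the values of all nonempty closed diagrams.
By Proposition \ref{prop:key}(1), every nonempty closed diagram lies in $\sum_i\D_0D_i$.
Induction on the degree shows that the $D_i$ generate $\D_0$, and hence its quotient $R$.

\emph{$R$ separates the orbits.}
Two distinct orbits are disjoint closed sets by Lemma \ref{lem:closed}.
By the Nullstellensatz some $F\in\Ow$ equals $0$ on one of them and $1$ on the other. So does the invariant $|F^\natural|$.

\emph{Every maximal ideal of $R$ comes from an orbit.}
Let $\mathfrak m\subset\D$ be the preimage of such an ideal.
By Proposition \ref{prop:key}(1) with $D=1$, the values of the elements of $\mathfrak m$ generate a proper ideal of $\Ow$.
They therefore have a common zero $y\in Y_H$, and the given maximal ideal is the kernel of evaluation at $y$.
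\end{proof}

\end{document}
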